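\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\dist}{{\mathrm{dist}}}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[A Short Proof of Absolute Continuity of the IDS for the AMO]
{A Short Proof of Absolute Continuity of the Integrated Density of States
for the Non-Critical Almost Mathieu Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Avila and Damanik proved that the almost Mathieu operator has an absolutely
continuous integrated density of states exactly when its coupling is not
critical. We give a short proof that treats all irrational frequencies at once
and uses no localization, reducibility or periodic approximation. It rests on two
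exact identities for the spectral shift between even and odd functions. One
comes from counting walks, and the other from Aubry duality.
\end{abstract}

\maketitle

\section{Introduction}

Given a coupling $\lambda\neq0$, a frequency $\alpha\in\R\setminus\Q$ and a
phase $\theta\in\R$, the almost Mathieu operator
$H_\theta=H_{\lambda,\alpha,\theta}$ acts on $\ell^2(\Z)$ by
\begin{equation}
(H_\theta u)(x)=u(x+1)+u(x-1)+2\lambda\cos(2\pi(\theta+x\alpha))\,u(x).
\end{equation}
The normalized eigenvalue counting measures of its restrictions to long
intervals converge weakly to a probability measure $\mu$ that does not depend on
$\theta$. The distribution function $N=N_{\lambda,\alpha}$ of $\mu$ is the
integrated density of states (IDS), and the support of $\mu$ is the spectrum
$\Sigma$. Our purpose is to give a simple proof of the following theorem of Avila
and Damanik \cite{AD}.

\begin{main}
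Let $\alpha$ be irrational and $\lambda\neq0$. Then $N_{\lambda,\alpha}$ is
absolutely continuous when $|\lambda|\neq1$, and singular when $|\lambda|=1$.
\end{main}

As explained in \cite{AD}, a theorem of Kotani \cite{K} turns this into a
statement about the individual operators.

\begin{cor}
For $0<|\lambda|<1$ and almost every $\theta$, the spectrum of
$H_{\lambda,\alpha,\theta}$ is purely absolutely continuous.
\end{cor}

Avila \cite{A1} later extended the corollary to every phase. We do not reprove
that extension.

\medskip

The earlier proofs that we know of divide the non-critical case according to the
value of $\beta=\limsup q_k^{-1}\ln q_{k+1}$, where the $q_k$ are the continued
fraction denominators of $\alpha$. For $\beta=0$, the proof in \cite{AD} quotes
Anderson localization for the dual operator \cite{J,AJ} and strong duality
\cite{GJLS}. For $\beta>0$, it compares invariant sections of the cocycle with
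those of a periodic approximant, using the band estimates of \cite{AMS}. The
theorem also follows from \cite{A1} and from the almost reducibility theorem
\cite{A2,A3}, where the same division occurs. At critical coupling one needs
$|\Sigma|=0$. This is due to Last \cite{L} and Avila--Krikorian \cite{AK}, and
Becker, Jitomirskaya and Krasovsky \cite{BJK} have given short proofs.

The argument below is the same for every $\alpha$. To a Jacobi matrix that is
symmetric under $x\mapsto-x$ we attach a function $\xi$ with values in $[0,1]$.
Let $a$ be the off-diagonal entry, and let $D$ be the characteristic polynomial
of the restriction to a symmetric interval with $m$ sites. The first identity is
\begin{equation}\label{intro1}
\int\big|\xi-1_{\{D<0\}}\big|\,|D|\,dt=2a^{m+1}.
\end{equation}
The second expresses the function $\xi$ of $H_0$ through those of the dual
operator at its four symmetric phases:
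\begin{equation}\label{intro2}
2\xi=\hat\xi_1+\hat\xi_2+\hat\xi_3+\hat\xi_4.
\end{equation}
The dual operators have $a=\lambda$. So for $0<\lambda<1$, the two identities make
$2\xi$ exponentially close to an integer on each of $O(m)$ intervals, and these
intervals carry almost all of $\mu$. Applied to $H_0$ itself, where $a=1$,
identity \eqref{intro1} shows that this integer is $1$ on all the intervals that
matter. But $2\xi$ is $0$ or $2$ in the gaps, so those intervals are almost
filled by $\Sigma$. The maximum principle then gives absolute continuity. For
$\lambda=1$, identity \eqref{intro2} reads $1=2$ almost everywhere on $\Sigma$,
which therefore has measure zero.

Besides textbook facts, we quote the theorem of Bourgain and Jitomirskaya
\cite{BJ} that the Lyapunov exponent vanishes on $\Sigma$ for $0<\lambda\le1$. It
is also an input to \cite{AD}, and it does not distinguish subcritical from
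critical coupling. For $\lambda=1$ only, we also use Kotani theory.

Several ideas have earlier sources. Alternating sums over even and odd
eigenvalues were used to measure the spectrum by Thouless \cite{T} and by Avron,
van Mouche and Simon \cite{AMS}. The work closest to \eqref{intro2} is that of
Gorodetski and Kleptsyn \cite{GK}, who compute the moments of Lebesgue measure on
the spectrum from reflected traces at the same four phases. The function $\xi$ is
a Krein spectral shift function, and for $H_0$ it is, up to $\xi\mapsto1-\xi$,
the xi function of Gesztesy and Simon \cite{GS}. Identity \eqref{intro1} and
Lemma~\ref{zeros} belong to the circle of ideas of Markov's moment problem
\cite{KN}. Lemma~\ref{criterion} is an elementary relative of a theorem of
Poltoratski and Remling \cite{PR}. From \cite{AD} we keep the plan of bounding
the absolutely continuous mass from below at a single scale, by playing
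exponentially small errors against subexponential growth. Our treatment of
$\lambda=1$ has the same outline as the first proof in \cite{BJK}, with
\eqref{intro2} in place of their gauge transformation.

\section{Preliminaries}

Changing the sign of $\lambda$ amounts to shifting $\theta$ by $1/2$, and Aubry
duality \cite{AS} gives
\begin{equation}\label{aubry}
N_{\lambda,\alpha}(E)=N_{1/\lambda,\alpha}(E/\lambda),\qquad\lambda>0.
\end{equation}
We may therefore assume from now on that $0<\lambda\le1$. Then
$\Sigma\subset[-4,4]$. We write $|S|$ for the Lebesgue measure of $S$, and $\H$
for the upper half-plane.

\subsection{The Lyapunov Exponent}

The convergence to $\mu$ holds for every phase and every sequence of intervals
whose lengths tend to infinity, and $\mu$ has no atoms. The Lyapunov exponent $L$
is nonnegative and is given at every $E$ by the Thouless formula (see
\cite{AS,CS})
\begin{equation}\label{thouless}
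L(E)=\int\ln|E-t|\,d\mu(t).
\end{equation}

\begin{thm}[\cite{BJ}, Corollary 2]\label{bj}
If $0<\lambda\le1$ and $\alpha$ is irrational, then $L=0$ on $\Sigma$.
\end{thm}

The next statement will be used only for $\lambda=1$. For $z\in\H$, let $u^\pm$
be nonzero solutions of $H_\theta u=zu$ that are square summable at $\pm\infty$.

\begin{thm}[\cite{S1}; \cite{Re}, Theorem 1.4]\label{refl}
Every $H_\theta$ is reflectionless on $\{L=0\}$. That is, for each $x$ and
Lebesgue almost every $t$ with $L(t)=0$, the boundary values at $t+i0$ of
$u^+(x+1)/u^+(x)$ and $u^-(x+1)/u^-(x)$ are complex conjugates.
\end{thm}

Kotani theory \cite{S1} gives this for almost every phase. Remling's theorem
extends it to all right limits, and hence to every phase.

\subsection{Equilibrium Measures}

Let $\omega_K$ denote the equilibrium measure of a compact set $K\subset\R$ of
positive capacity. We need three standard facts.

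First, $\mu=\omega_\Sigma$, because the potential \eqref{thouless} of $\mu$
vanishes on its support; see \cite[Theorem 1.15]{S2}. Second, $\omega_K$ is
harmonic measure seen from infinity, so the maximum principle gives
\begin{equation}\label{mono}
\omega_F(S)\le\omega_K(S)\qquad\text{for }S\subset K\subset F;
\end{equation}
see \cite[\S4.3]{Ra}. Third, for an interval $I$ the measure $\omega_I$ is the
arcsine law, so $\omega_I(S)\le2(|S|/|I|)^{1/2}$ for $S\subset I$.

\begin{lemma}\label{criterion}
Let $B$ be the union of finitely many compact intervals $I_j$ of positive length.
Then the singular part of $\mu$ satisfies
$$
\mu_{\mathrm s}(\R)\le\mu(\R\setminus B)
+2\sum_j\left(\frac{|I_j\setminus\Sigma|}{|I_j|}\right)^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $F=\Sigma\cup B$. By \eqref{mono}, we have $\omega_F\le\mu$ on $\Sigma$ and
$\omega_F\le\omega_{I_j}$ on $I_j$. The restriction of $\omega_F$ to
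$\Sigma\cap B$ is therefore absolutely continuous and bounded by $\mu$. Hence
$$
\mu_{\mathrm s}(\R)\le1-\omega_F(\Sigma\cap B)
=\omega_F(\Sigma\setminus B)+\omega_F(B\setminus\Sigma)
\le\mu(\R\setminus B)+\sum_j\omega_{I_j}(I_j\setminus\Sigma).\qedhere
$$
\end{proof}

\subsection{Even Jacobi Matrices}

Let $X$ be $\Z$ or $\Z+\frac12$. An \emph{even Jacobi matrix} is an operator on
$\ell^2(X)$ of the form
$$
(Ju)(x)=a\,\big(u(x+1)+u(x-1)\big)+v(x)u(x),
$$
where $a>0$, $v$ is real and even, and $2a+\sup|v|\le4$. For $n\ge1$, let
$J^{(n)}$ be its restriction to the box $\{|x|\le n\}$. The box has $m=2n+1$
sites if $X=\Z$, and $m=2n$ sites otherwise. The two sites just outside it are
$\pm b$, where $b=(m+1)/2$. Put
$$
D_n(t)=\det(t-J^{(n)}),\qquad\chi_n=1_{\{D_n<0\}}.
$$
The \emph{reflected trace} of a band matrix $A$ is the finite sum
$$
T(A)=\sum_x\langle\delta_{-x},A\delta_x\rangle.
$$

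\begin{lemma}\label{markov}
The functions $\chi_n$ converge weak-$*$ in $L^\infty[-4,4]$ to a function $\xi$
with $0\le\xi\le1$. For polynomials $p$ and $Q$ we have
\begin{align}
\int_{-4}^4p'\,\xi\,dt&=T(p(J))&&\text{if }p(-4)=0,\label{trace}\\
\int_{-4}^4(\xi-\chi_n)\,Q\,dt&=0&&\text{if }\deg Q<m.\label{orth}
\end{align}
Moreover, $(\xi-\chi_n)D_n\ge0$, and
\begin{equation}\label{L1}
\int_{-4}^4|\xi-\chi_n|\,|D_n|\,dt=2a^{m+1}.
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalues $E_1>\dots>E_m$ of $J^{(n)}$ are simple, so each eigenvector is
even or odd. The corner entry of $(z-J^{(n)})^{-1}$ is $a^{m-1}/D_n(z)$. Taking
residues, the product of the first and last entries of the $l$-th normalized
eigenvector is $a^{m-1}/D_n'(E_l)$, which has sign $(-1)^{l-1}$. So the parities
alternate, starting with even. Since $D_n<0$ exactly on
$(E_2,E_1)\cup(E_4,E_3)\cup\cdots$, with $E_{m+1}=-\infty$ when $m$ is odd, we get
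\begin{equation}\label{finite}
T(p(J^{(n)}))=\sum_l(-1)^{l-1}p(E_l)=\int_{-4}^4p'\,\chi_n\,dt
\qquad\text{if }p(-4)=0.
\end{equation}

Now $T(J^k)$ is a sum over all $x$ and all walks of length $k$ from $x$ to $-x$.
A step to a neighbor has weight $a$, and a pause at $y$ has weight $v(y)$. The
walks that stay in the box give $T((J^{(n)})^k)$. A walk that visits a site $y$
outside the box has length at least
$$
|y-x|+|y+x|\ge2|y|\ge2b=m+1.
$$
Its length equals $m+1$ only if $|x|\le b$ and it goes straight from $x$ to
$\pm b$ and then straight to $-x$. There are two such walks for each $x$ in the
box, and one for each of $x=\pm b$. Thus
\begin{equation}\label{walks}
T(J^k)-T((J^{(n)})^k)=
\begin{cases}0,&k\le m,\\(2m+2)\,a^{m+1},&k=m+1.\end{cases}
\end{equation}

By \eqref{finite} and \eqref{walks}, each moment of $\chi_n$ on $[-4,4]$ is
eventually constant in $n$. This gives the limit $\xi$, together with
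\eqref{trace} and \eqref{orth}. Taking $p'=D_n$, so that $p$ has leading
coefficient $1/(m+1)$, we obtain $\int_{-4}^4(\xi-\chi_n)D_n\,dt=2a^{m+1}$. The
integrand is $\xi D_n$ where $D_n>0$ and $(1-\xi)|D_n|$ where $D_n<0$, so it is
nonnegative.
\end{proof}

To recognize $\xi$ in the gaps and on the spectrum, we express it through the
solution $u$ of $Ju=zu$, $z\in\H$, that is square summable at $+\infty$. Set
$$
f(z)=\frac{u(-1)-u(1)}{u(0)}\quad\text{if }X=\Z,\qquad
f(z)=\frac{u(-\frac12)-u(\frac12)}{u(-\frac12)+u(\frac12)}
\quad\text{if }X=\Z+\tfrac12.
$$
The Weyl functions $-u(x+1)/u(x)$ take values in $\H$, and hence so does $f$. In
particular, $f(t+i0)$ is finite and nonzero for almost every $t$.

\begin{lemma}\label{weyl}
For almost every $t\in[-4,4]$, we have $\xi(t)=\frac1\pi\arg f(t+i0)$.
\end{lemma}

\begin{proof}
Define $f_n$ by the same formulas, using the solution with $u(b)=0$ and
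$u(b-1)=1$. Then $f_n\to f$ on $\H$. The numerator and denominator of $f_n$ are
polynomials in $z$ with positive leading coefficients. They vanish at the even
and at the odd eigenvalues of $J^{(n)}$, respectively, and by their degrees they
have no other zeros. So $f_n$ is a positive multiple of
$\prod_l(z-E_l)^{(-1)^{l-1}}$, and $\frac1\pi\arg f_n$ is the Poisson integral of
$\chi_n$ over $\R$. Outside $[-4,4]$, the function $\chi_n$ does not depend on
$n$. Let $n\to\infty$ and take boundary values.
\end{proof}

\subsection{Duality}

The operator $H_0$ is an even Jacobi matrix with $a=1$. From now on, $\xi$, $D_n$
and $\chi_n$ refer to $H_0$. Let $\hat H_1,\dots,\hat H_4$ be the four even
Jacobi matrices with
$$
a=\lambda,\qquad v(x)=\pm2\cos2\pi\alpha x,\qquad X=\Z\ \text{ or }\ \Z+\tfrac12,
$$
and let $\hat\xi_j$, $\hat D_{j,n}$ and $\hat\chi_{j,n}$ be the corresponding
objects. Up to relabeling the sites, these are the operators
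$\lambda H_{1/\lambda,\alpha,\theta}$ with
$\theta=0,\frac12,\frac\alpha2,\frac{1+\alpha}2$. By \eqref{aubry}, the
normalized zero counting measures of $\hat D_{j,n}$ converge to $\mu$, as do
those of $D_n$.

\begin{lemma}\label{duality}
We have $2\xi=\hat\xi_1+\hat\xi_2+\hat\xi_3+\hat\xi_4$ almost everywhere on
$[-4,4]$.
\end{lemma}

\begin{proof}
Let $S\delta_x=\delta_{x+1}$ and $M\delta_x=e^{2\pi i\alpha x}\delta_x$. Then
$$
H_0=S+S^{-1}+\lambda(M+M^{-1}),\qquad MS=e^{2\pi i\alpha}SM.
$$
The substitution $(S,M)\mapsto(\pm M,S^{-1})$, with the new pair acting on
$\ell^2(X)$, preserves the commutation relation and turns $H_0$ into $\hat H_j$.
So for every polynomial $p$ there are coefficients $c_{kl}$ such that
$$
p(H_0)=\sum c_{kl}\,S^kM^l,\qquad
p(\hat H_j)=\sum c_{kl}\,(\pm M)^kS^{-l}.
$$
Only $x=-k/2$ can contribute to $T(S^kM^l)$. This trace is therefore
$e^{-\pi i\alpha kl}$ for even $k$, and $0$ for odd $k$. Only $x=l/2$ can
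contribute to $T((\pm M)^kS^{-l})$. It belongs to exactly one of the two
lattices $X$, and there it contributes $(\pm1)^ke^{-\pi i\alpha kl}$. Summing
over both signs and both lattices gives
$$
\sum_jT(p(\hat H_j))=2\,T(p(H_0)).
$$
By \eqref{trace}, the functions $\sum_j\hat\xi_j$ and $2\xi$ have the same
moments.
\end{proof}

\section{Proof of the Main Theorem}

The critical case is now immediate.

\begin{thm}\label{critical}
If $\lambda=1$, then $|\Sigma|=0$. In particular, $\mu$ is singular.
\end{thm}

\begin{proof}
Each of the five operators $H_0,\hat H_1,\dots,\hat H_4$ is an almost Mathieu
operator with coupling $1$, and by symmetry we may take $u^+(x)=u(x)$ and
$u^-(x)=u(-x)$. Theorems \ref{bj} and \ref{refl} say the following at almost
every point of $\Sigma$. If $X=\Z$, then $u(1)/u(0)$ and $u(-1)/u(0)$ are complex
conjugates. If $X=\Z+\frac12$, then $u(\frac12)/u(-\frac12)$ has modulus one. In
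both cases $f(t+i0)$ is purely imaginary. By Lemma~\ref{weyl}, all five functions
$\xi,\hat\xi_1,\dots,\hat\xi_4$ equal $\frac12$ almost everywhere on $\Sigma$.
This is compatible with Lemma~\ref{duality} only if $|\Sigma|=0$.
\end{proof}

It remains to prove the following.

\begin{thm}\label{sub}
If $0<\lambda<1$, then $\mu$ is absolutely continuous.
\end{thm}

Fix such a $\lambda$. For $H_0$, the function $-1/f(z)$ is the Green function
$\langle\delta_0,(H_0-z)^{-1}\delta_0\rangle$, which is real on
$\R\setminus\Sigma$. So Lemma~\ref{weyl} gives
\begin{equation}\label{gaps}
|2\xi-1|=1\qquad\text{almost everywhere on }[-4,4]\setminus\Sigma.
\end{equation}

\begin{lemma}\label{upper}
For every $\varepsilon>0$, there is a finite union $U_\varepsilon$ of compact
intervals, with $\Sigma\subset U_\varepsilon\subset[-4,4]$, such that for large
$n$ each of the polynomials $D=D_n,\hat D_{1,n},\dots,\hat D_{4,n}$ satisfies
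$$
|D|+|D''|\le e^{\varepsilon n}\qquad\text{on }U_\varepsilon.
$$
\end{lemma}

\begin{proof}
The continuous functions $h_\eta(E)=\int\ln|E+i\eta-t|\,d\mu(t)$ decrease to
$L(E)$ as $\eta\downarrow0$. By Theorem~\ref{bj} and Dini's theorem, we can fix
$\eta>0$, and then $0<r<\eta/2$, such that $h_\eta(E)<\varepsilon/4$ for all real
$E$ with $\dist(E,\Sigma)\le2r$.

The zeros of $D$ are distributed in the limit according to $\mu$, so
$(\deg D)^{-1}\ln|D(E+i\eta)|\to h_\eta(E)$ uniformly on bounded sets. They are
also real, so $|D(E+iy)|$ increases with $|y|$. Since $\deg D\le2n+1$, for large
$n$ we have $|D|\le e^{2\varepsilon n/3}$ at all complex points within $2r$ of
$\Sigma$. By Cauchy's estimate, we may take
$U_\varepsilon=\{t\in[-4,4]:\dist(t,\Sigma)\le r\}$.
\end{proof}

Define
$$
G_n=\{t\in\R:|\hat D_{j,n}(t)|\ge\lambda^n\text{ for }j=1,\dots,4\}.
$$

\begin{lemma}\label{good}
We have $\mu(G_n)\to1$ as $n\to\infty$.
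\end{lemma}

\begin{proof}
By \eqref{thouless}, the integral of $\ln|\hat D_{j,n}|$ against $\mu$ is the sum
of the values of $L$ at the zeros of $\hat D_{j,n}$, so it is nonnegative. Given
$\varepsilon>0$, Lemma~\ref{upper} then shows that for large $n$,
$$
0\le\int\ln|\hat D_{j,n}|\,d\mu
\le\varepsilon n-n\,|\ln\lambda|\;\mu\{|\hat D_{j,n}|<\lambda^n\}.
$$
Thus $\mu(\R\setminus G_n)\le4\varepsilon/|\ln\lambda|$.
\end{proof}

The last ingredient says that $\xi$ cannot be exponentially close to $0$ or to
$1$ on an interval that carries enough mass.

\begin{lemma}\label{lower}
Let $\varepsilon>0$, and let $q$ be a sufficiently large continued fraction
denominator of $\alpha$. Then every compact interval $I\subset U_\varepsilon$
with $\mu(I)\ge20/q$ satisfies
$$
\int_I\xi\,dt\ge e^{-3\varepsilon q}\qquad\text{and}\qquad
\int_I(1-\xi)\,dt\ge e^{-3\varepsilon q}.
$$
\end{lemma}

We postpone the proof to Section~\ref{last} and first deduce Theorem~\ref{sub}.

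Fix $\delta>0$, and choose $\varepsilon>0$ so that
$e^{-3\varepsilon}>\lambda^{\delta/2}$. Let $q$ be a large continued fraction
denominator of $\alpha$, and put $n=\lceil\delta q\rceil$. Then
$e^{-3\varepsilon q}>\lambda^{n/2}>8\lambda^n$.

Consider the connected components of $G_n\cap U_\varepsilon$. Each of their
endpoints is an endpoint of $U_\varepsilon$ or a root of one of the equations
$\hat D_{j,n}=\pm\lambda^n$, which have at most $16n+4$ roots in all. So there
are at most $17n$ components when $q$ is large. On a component $I$, none of the
$\hat D_{j,n}$ vanishes, so $\sum_j\hat\chi_{j,n}$ is a constant integer
$k\ge0$. Lemma~\ref{duality} and \eqref{L1}, with $a=\lambda$ and $m\ge2n$, give
\begin{equation}\label{close}
\int_I|2\xi-k|\,dt
\le\lambda^{-n}\sum_j\int_I|\hat\xi_j-\hat\chi_{j,n}|\,|\hat D_{j,n}|\,dt
\le8\lambda^n.
\end{equation}

Call $I$ \emph{heavy} if $\mu(I)\ge20/q$. For a heavy component,
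Lemma~\ref{lower} shows that $\int_I\xi\,dt$ and $\int_I(1-\xi)\,dt$ both exceed
$\lambda^{n/2}$. In view of \eqref{close}, the first bound excludes $k=0$ and the
second excludes $k\ge2$. Hence $k=1$, and \eqref{gaps} and \eqref{close} give
$|I\setminus\Sigma|\le8\lambda^n$. Since also $|I|>\lambda^{n/2}$, we have
$$
\frac{|I\setminus\Sigma|}{|I|}\le8\lambda^{n/2}.
$$

Apply Lemma~\ref{criterion} to the union of the heavy components. The other
components have total mass at most $17n\cdot20/q$, so
$$
\mu_{\mathrm s}(\R)\le\mu(\R\setminus G_n)+\frac{340\,n}{q}
+34\,n\,(8\lambda^{n/2})^{1/2}.
$$
Letting $q\to\infty$ and using Lemma~\ref{good}, we find
$\mu_{\mathrm s}(\R)\le340\,\delta$. As $\delta$ is arbitrary,
$\mu_{\mathrm s}=0$. This proves Theorem~\ref{sub}, and with it the Main Theorem.

\section{Proof of Lemma \ref{lower}}\label{last}

We first show that an interval with enough mass contains zeros of $D_{2q}$. We
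use the Denjoy--Koksma inequality \cite[Chapter VI, Theorem 3.1]{H}: if $q$ is a
continued fraction denominator of $\alpha$ and $g$ has bounded variation on
$\R/\Z$, then
$$
\bigg|\sum_{j=0}^{q-1}g(j\alpha)-q\int_{\R/\Z}g\,d\theta\bigg|
\le\mathrm{Var}(g).
$$

\begin{lemma}\label{count}
If $q$ is a continued fraction denominator of $\alpha$, then every compact
interval $I$ contains at least $q\mu(I)-14$ zeros of $D_{2q}$.
\end{lemma}

\begin{proof}
Let $g(\theta)$ be the number of eigenvalues in $I$ of the restriction of
$H_\theta$ to $[1,q]$. Cutting one bond of a Jacobi matrix is a perturbation with
one positive and one negative eigenvalue, so it changes the number of eigenvalues
in $I$ by at most $2$. Cut $[1,kq]$ into $k$ blocks of length $q$, average over
$\theta$, divide by $k$ and let $k\to\infty$. This gives
$\int g\,d\theta\ge q\mu(I)-2$.

At each endpoint of $I$, the characteristic polynomial of the restriction to
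$[1,q]$ is a trigonometric polynomial in $\theta$ of degree exactly $q$. So it
vanishes for at most $2q$ phases. The eigenvalues are simple and continuous in
$\theta$, so each such phase contributes at most $2$ to the variation of $g$.
Hence $\mathrm{Var}(g)\le8q$. By the Denjoy--Koksma inequality, some $j$ with
$0\le j<q$ satisfies $g(j\alpha)\ge q\mu(I)-10$.

Finally, $g(j\alpha)$ counts the eigenvalues in $I$ of the restriction of $H_0$
to $[j+1,j+q]$. This block is split off from $[-2q,2q]$ by cutting two bonds,
which changes the count by at most $4$.
\end{proof}

Next we show that the mass in \eqref{L1} cannot avoid the interval between two
consecutive zeros.

\begin{lemma}\label{zeros}
If $s_1<s_2$ are consecutive zeros of $D_n$, then
$$
\int_{s_1}^{s_2}|\xi-\chi_n|\,dt\ge\frac1{32\max_{[s_1,s_2]}|D_n''|}.
$$
\end{lemma}

\begin{proof}
Let $Q(t)=D_n(t)/((t-s_1)(t-s_2))$. Since $(\xi-\chi_n)D_n\ge0$, the function
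$(\xi-\chi_n)Q$ is nonpositive on $[s_1,s_2]$ and nonnegative elsewhere. Its
integral vanishes by \eqref{orth}, so $[s_1,s_2]$ carries exactly half of the
integral of its absolute value. We have $|D_n|\le64|Q|$ on $[-4,4]$. Therefore
\eqref{L1}, now with $a=1$, gives
$$
2=\int_{-4}^4|\xi-\chi_n|\,|D_n|\,dt
\le64\int_{-4}^4|\xi-\chi_n|\,|Q|\,dt
=128\int_{s_1}^{s_2}|\xi-\chi_n|\,|Q|\,dt.
$$
On $[s_1,s_2]$, the value $Q(t)$ is the second divided difference of $D_n$ at
$s_1,s_2,t$, so $|Q(t)|\le\frac12\max_{[s_1,s_2]}|D_n''|$.
\end{proof}

Now let $I\subset U_\varepsilon$ satisfy $\mu(I)\ge20/q$. By Lemma~\ref{count},
it contains three consecutive zeros of $D_{2q}$. These zeros are simple, so
$\chi_{2q}=0$ on one of the two intervals between them, and $\chi_{2q}=1$ on the
other. On both intervals $|D_{2q}''|\le e^{2\varepsilon q}$, by
Lemma~\ref{upper}. Applying Lemma~\ref{zeros} to each of them, we find that
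$\int_I\xi\,dt$ and $\int_I(1-\xi)\,dt$ are both at least
$e^{-2\varepsilon q}/32$. For large $q$ this exceeds $e^{-3\varepsilon q}$, and
Lemma~\ref{lower} follows. \qed

\end{document}
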